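\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{CL}{$C^r$ Closing Lemma Problem}
\newtheorem*{theoremA}{Theorem \ref{thm:A}}
\newtheorem*{theoremB}{Theorem \ref{thm:B}}
\newtheorem*{theoremE}{Theorem \ref{thm:E}}
\newtheorem*{theoremC}{Theorem \ref{thm:C}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\begin{document}

\title[The Closing Lemma on the torus with dissipative saddles]{The Closing Lemma for vector fields on the torus\\ with dissipative saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $C^r$ Closing Lemma, $r\geq2$, for vector fields on the torus with hyperbolic singularities and no cycle of saddle connections, provided that the divergence does not take both signs at the saddles. Both signs are allowed if the eigenvalue ratios satisfy an explicit bound. Cycles through saddles of zero divergence are also allowed, so the result extends the theorem of Lloyd, in which $r\geq4$ and every saddle has zero divergence. With at most four saddles, no condition on eigenvalues or connections is needed.

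The main tool is a Denjoy theorem for circle maps with plateaus, jumps and power-law singularities. We also answer a question of Lloyd by constructing a smooth vector field with hyperbolic singularities and contra-directed black cells.
\end{abstract}

\maketitle

\section{Introduction}

Whether a recurrent orbit can be closed by a small smooth perturbation is one of the oldest questions of differentiable dynamics, and a version of it is the tenth problem on Smale's list \cite{Smale}. Call a point \emph{non-trivially recurrent} if it belongs to its own $\omega$- or $\alpha$-limit set and is neither singular nor periodic.

\begin{CL}
Suppose that $p$ is a non-trivially recurrent point of a $C^r$ vector field $X$ on a closed manifold. Is $X$ a $C^r$ limit of vector fields for which $p$ is periodic?
\end{CL}

Pugh \cite{Pugh} showed that the answer is yes when $r=1$. For $r\geq2$ it is unknown even on the torus $\T$. There, Gutierrez \cite{G86} obtained closing for rotation numbers of unbounded type, and Carroll \cite{Carroll} refined this result; see \cite{G00} for higher genus and \cite{AZ} for a survey. Gutierrez and Pires \cite{GP} treat flows on surfaces with a contraction property, which they deduce from non-positive divergence at the saddles together with negative Lyapunov exponents. In the other direction, perturbations localised near $p$ can fail to close the orbit \cite{G87}, and so can twists along a transverse loop \cite{Carroll}.

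The result closest to ours is due to Lloyd \cite{L08,L09}. He proved closing by twists on $\T$, including for bounded type, when $r\geq4$, all singularities are hyperbolic, and the divergence vanishes at every saddle. The last hypothesis imposes one equation for each saddle. It serves to keep the derivative of the return map away from $0$ and $\infty$, and it is explained in \cite{L08} why the argument there does not extend to power-law singularities. In this article we replace these equations by inequalities, and lower the smoothness to $C^2$. None of our results restricts the rotation number.

Section \ref{sec:circle} concerns order-preserving circle maps \emph{of power type}. These may have both plateaus and jumps, and on each side of either they behave like $x^\ell$ for some exponent $\ell>0$. A number $\Lambda(f)\geq1$ measures how far the exponents are from $1$.

\begin{theoremA}
Let $f$ be of power type. Suppose that its exponents are all $\geq1$, or all $\leq1$, or that $\Lambda(f)\leq5/4$.

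\noindent Then $f$ cannot have both a forward and a backward wandering interval.
\end{theoremA}

In Section \ref{sec:flows} we pass to vector fields. Let $Q$ be the closure of the orbit of a non-trivially recurrent point $p$. For a hyperbolic saddle $s$ with eigenvalues $-\mu<0<\lambda$, put $\ell(s)=\mu/\lambda$. Thus $\ell(s)\geq1$ exactly when $\operatorname{div}X(s)\leq0$. Set
$$
\Lambda(X)=\prod_{\text{saddles }s\in Q}\max\{\ell(s),1/\ell(s)\}.
$$
A \emph{cycle} is a simple closed curve in $Q$ made of saddles and saddle connections, whose orientations are ignored. We use the following hypothesis.
\begin{itemize}
\item[(H)] The singularities in $Q$ are hyperbolic, and the divergence vanishes at each saddle that lies on a cycle.
\end{itemize}
It holds for all Kupka--Smale vector fields, and for all the vector fields in Lloyd's theorem.

\begin{theoremB}
Let $X\in\mathfrak X^r(\T)$, $r\geq2$, have finitely many singularities and a non-trivially recurrent point, and satisfy \textup{(H)}. Suppose that $\operatorname{div}X\leq0$ at all saddles in $Q$, or that $\operatorname{div}X\geq0$ at all of them, or that $\Lambda(X)\leq5/4$.

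\noindent Then there is no grey cell, and forward and backward black cells do not coexist.
\end{theoremB}

For divergence of one sign, the absence of grey cells was known for Cherry flows without repellors \cite{MvSdMM,ABZ}. Here attractors and repellors may both be present. Lloyd \cite{L08} asked whether forward and backward black cells can coexist when all singularities are hyperbolic. They can, and the example shows that the condition on cycles cannot be removed from Theorem \ref{thm:B}.

\begin{theoremE}
For each $\ell>1$ there is a $C^\infty$ vector field $X$ on $\T$, with only hyperbolic singularities and with $\Lambda(X)\leq\ell$, that has a forward black cell, a backward black cell and a grey cell.
\end{theoremE}

Section \ref{sec:closing} contains the main result. Its second case is proved by a combinatorial argument, which allows degenerate singularities.

\begin{theoremC}
Let $X\in\mathfrak X^r(\T)$, $1\leq r\leq\infty$, have finitely many singularities and a non-trivially recurrent point $p$. Suppose that either
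\begin{itemize}
\item[(a)] the hypotheses of Theorem \ref{thm:B} hold, or
\item[(b)] at most four singularities of $X$ have index $\leq0$.
\end{itemize}
Then $X$ admits closing by twists along a transverse loop through $p$. In particular, every $C^r$ neighbourhood of $X$ contains a vector field with a closed orbit through $p$.
\end{theoremC}

We do not settle the problem for all vector fields on $\T$ with hyperbolic singularities. A counterexample would need at least five saddles. It would also need either a cycle through a saddle of non-zero divergence, or divergences of both signs with $\Lambda(X)>5/4$.

\section{Semi-wandering intervals for maps of power type}\label{sec:circle}

Let $S^1=\R/\Z$. Fix an irrational number $\rho$, a continuous non-decreasing map $h:S^1\to S^1$ of degree one, and a finite set $M\subset S^1$ of \emph{marked} points. The \emph{fibre} $I_\theta=h^{-1}(\theta)$ is a point or a closed interval; in the second case we call it \emph{thick}. An \emph{order-preserving map over $(h,\rho,M)$} is an increasing $C^1$ diffeomorphism
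$$
f:h^{-1}(S^1\setminus M)\to h^{-1}\bigl(S^1\setminus(M+\rho)\bigr)\qquad\text{with}\qquad h\circ f=h+\rho .
$$
Nothing is assumed about the map on marked fibres. A plateau occurs when $I_\theta$ is thick and $I_{\theta+\rho}$ is not, and a jump in the opposite case.

We say that $\theta$, or the interval $I_\theta$, is \emph{forward wandering} if $I_{\theta+i\rho}$ is thick for all $i\geq0$, and \emph{backward wandering} if it is thick for all $i\leq0$. Write $\Pi$ for the set of backward wandering marked points.

An \emph{end} is a pair $\sigma=(\theta,\pm)$ consisting of a marked point and a side, where $+$ denotes the right. On that side, let $d$ be the distance to $I_\theta$. The end has \emph{exponent} $\ell_\sigma>0$ if $\log\D f-(\ell_\sigma-1)\log d$ has bounded variation near $d=0$. A marked point $\theta$ is \emph{neutral} if $I_\theta$ and $I_{\theta+\rho}$ are points and $\ell_{\theta,+}=\ell_{\theta,-}=1$; then $f$ extends across $I_\theta$ as a locally bi-Lipschitz map. We say that $f$ is \emph{of power type} if
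\begin{itemize}
\item[(P1)] $\log\D f$ has locally bounded variation, and each end has an exponent;
\item[(P2)] for each $\theta\in M$, either $\theta$ is backward wandering, or $\theta+\rho$ is forward wandering, or $\theta$ is neutral.
\end{itemize}
For such a map, put
$$
L_\theta=\frac{\max\{1,\ell_{\theta,+},\ell_{\theta,-}\}}{\min\{1,\ell_{\theta,+},\ell_{\theta,-}\}},\qquad \Lambda(f)=\prod_{\theta\in M}L_\theta .
$$

The inverse $f^{-1}$ is of power type over $(h,-\rho,M+\rho)$, with reciprocal exponents and the same $\Lambda$. We may also reverse the orientation of $S^1$, or add a forward or backward wandering point to $M$, without leaving the class or changing $\Lambda$.

Fix $\delta_0>0$ such that every component of $S^1\setminus M$ is longer than $4\delta_0$. An arc is \emph{short} if its length is at most $\delta_0$. Let $N_{\theta,+}=h^{-1}(\theta,\theta+2\delta_0]$ and $N_{\theta,-}=h^{-1}[\theta-2\delta_0,\theta)$. The letter $C$ denotes constants, and $\asymp$ denotes equality up to a bounded factor.

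\begin{lem}\label{lem:end}
If $A\subset T\subset N_\sigma$ are intervals and $\kappa=\min\{1,\ell_\sigma\}$, then
$$
\frac{|f(A)|}{|f(T)|}\leq C\left(\frac{|A|}{|T|}\right)^{\kappa}\qquad\text{and}\qquad |f(A)|\leq C|A|^\kappa .
$$
\end{lem}
\begin{proof}
Let $d_T=\sup_Td$. Since $\D f\asymp d^{\ell_\sigma-1}$, we have $|f(T)|\asymp|T|\,d_T^{\ell_\sigma-1}$, and likewise for $A$. The first inequality follows because $|A|/|T|\leq d_A/d_T\leq1$. For the second, take $T=N_\sigma$.
\end{proof}

When all exponents are at least $1$ we use cross-ratios, following Yoccoz \cite{Yoccoz} and Martens \emph{et al} \cite{MvSdMM}. For a short arc $J=(a,b)$ whose endpoints have thick fibres, let
$$
\chi(J)=\chi(a,b)=\frac{|I_a|}{|h^{-1}[a,b)|}\cdot\frac{|I_b|}{|h^{-1}(a,b]|}\in(0,1).
$$

\begin{lem}\label{lem:cross}
Let $f$ be of power type with all exponents $\geq1$. There are a constant $C$ and a finite measure $\nu$ on $S^1$ with the following property. Let $[a,b]$ be short, with $a+\rho$ and $b+\rho$ backward wandering, and put $\chi'=\chi(a+\rho,b+\rho)$.
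\begin{itemize}
\item[(i)] If $[a,b]\cap M=\emptyset$, then $\chi'\leq e^{\nu[a,b]}\chi(a,b)$.
\item[(ii)] If $(a,b)\cap\Pi=\emptyset$, then $\chi'\leq C\chi(a,b)$.
\item[(iii)] If $\pi\in(a,b)\cap\Pi$, then $\chi'\leq C\chi(a,\pi)\chi(\pi,b)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) A diffeomorphism $\psi$ multiplies $\chi$ by at most $\exp(2\operatorname{var}\log\D\psi)$. A map with non-positive Schwarzian derivative does not increase $\chi$, because it does not decrease the standard cross-ratio $1-\chi$; see \cite[Section IV.1]{MS}. On $N_\sigma$, the map $f$ is $d\mapsto d^{\ell_\sigma}$, which has non-positive Schwarzian derivative, followed by a map $\psi$ with $\log\D\psi$ of bounded variation. The interval $h^{-1}[a,b]$ lies either in some $N_\sigma$ or in a fixed compact part of the domain, where $\log\D f$ has bounded variation. Take for $\nu$ twice the sum of these variation measures, pushed forward by $h$.

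(ii) By (i), we may assume that $[a,b]$ contains a marked point $\theta$, which is then unique. If $\theta=a$, the first factor of $\chi(a,b)$ is at least $|I_\theta|>0$, and by Lemma \ref{lem:end} the second factor is multiplied by at most $C$. The case $\theta=b$ is symmetric. If $\theta\in(a,b)$, then by (P2) either $\theta$ is neutral, and the bound is clear, or $I_{\theta+\rho}$ is thick. In the latter case Lemma \ref{lem:end} gives
$$
\chi'\leq|f(I_a)|\,|f(I_b)|\,|I_{\theta+\rho}|^{-2}\leq C|I_a|\,|I_b|\leq C\chi(a,b).
$$

(iii) By Lemma \ref{lem:end}, the first factor of $\chi'$ is at most
$$
\frac{|f(I_a)|}{|f(h^{-1}[a,\pi))|}\leq C\frac{|I_a|}{|h^{-1}[a,\pi)|}\leq\frac{C}{|I_\pi|}\,\chi(a,\pi).
$$
In the same way, the second factor is at most $C\chi(\pi,b)/|I_\pi|$.
\end{proof}

For exponents on both sides of $1$ we need two further lemmas. Let $a_n$ be the partial quotients of $\rho$, let $p_n/q_n$ be its convergents, and put $\eta_n=|q_n\rho-p_n|$. Then $q_{n+1}=a_{n+1}q_n+q_{n-1}$ and $\eta_n=a_{n+2}\eta_{n+1}+\eta_{n+2}$.

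\begin{lem}\label{lem:scales}
There are arbitrarily small $\delta>0$ for which some set $\{i\rho:0\leq i<q\}$ has at least one point in each half-open arc of length $\delta$, at most two points in each closed arc of length $\delta$, and at most three in each closed arc of length $2\delta$.
\end{lem}
\begin{proof}
Take $q=q_{n+1}$ and $\delta=\eta_n+\eta_{n+1}$. In one direction round the circle, the neighbour of $i\rho$ is $(i+q_n)\rho$, at distance $\eta_n$, if $i+q_n<q$. Otherwise it is $(i+q_n-q)\rho$, at distance $\delta$. Since $2\eta_n>\delta$, the first two properties hold. The third can fail only if three consecutive distances equal $\eta_n$ and $3\eta_n\leq2\delta$. This forces $a_{n+1}\geq3$ and $a_{n+2}=1$, which cannot happen for two consecutive values of $n$.
\end{proof}

For any $\theta\in S^1$, put
$$
A_{\theta,+}(\delta)=-\log|h^{-1}(\theta,\theta+\delta]|,\qquad A_{\theta,-}(\delta)=-\log|h^{-1}[\theta-\delta,\theta)|.
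$$
These tend to infinity as $\delta\to0$. If $\theta$ is marked, then
\begin{equation}\label{eq:A}
A_{\theta+\rho,\pm}(\delta)=\ell_{\theta,\pm}A_{\theta,\pm}(\delta)+O(1).
\end{equation}
Let $B(\delta)$ be the maximum of $\min\{1,\ell_\sigma\}A_\sigma(\delta)$ over the ends $\sigma$ of all non-neutral marked points. By \eqref{eq:A}, replacing $f$ with $f^{-1}$ changes $B$ by a bounded amount.

\begin{lem}\label{lem:pinch}
Let $f$ be of power type with $\Pi\neq\emptyset$, and write $\Lambda=\Lambda(f)$. If $\gamma$ is forward wandering, then for all small $\delta$ as in Lemma \ref{lem:scales},
$$
A_{\gamma,\pm}(\delta)\leq2\Lambda^3(\Lambda-1)B(\delta)+C,
$$
where $C$ does not depend on $\delta$.
\end{lem}
\begin{proof}
By symmetry it suffices to treat the sign $+$. Let $\gamma_i=\gamma+i\rho$, and let $k\geq0$ be least such that $(\gamma_k,\gamma_k+\delta]$ contains a point $\pi\in\Pi$. Then $k<q$. For $0\leq i\leq k$, put
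$$
\pi_i=\pi-(k-i)\rho,\qquad T_i=h^{-1}[\gamma_i,\pi_i],\qquad P_i=I_{\pi_i},\qquad v_i=\log\frac{|T_i|}{|P_i|}\geq0 .
$$
Since $T_0\supset I_\gamma$ and $P_k=I_\pi$, we have $v_0\geq A_{\gamma,+}(\delta)-C$ and $v_k\leq C$. For $i<k$, the arc $(\gamma_i,\pi_i]$ misses $\Pi$, and in particular $\pi_i$ is not marked. We divide the indices $i<k$ into three kinds.

\emph{First kind: $\pi_i$ is within $\delta$ of a marked point $\theta$.} There are at most three such $i$ for each $\theta$, and we claim that $v_{i+1}\geq v_i/L_\theta-C$. If $\theta\notin[\gamma_i,\pi_i]$, this follows from Lemma \ref{lem:end}. If $\theta\in[\gamma_i,\pi_i)$, then either $\theta$ is neutral, and the claim is clear, or $I_{\theta+\rho}$ is thick. In the latter case $|T_{i+1}|\geq|I_{\theta+\rho}|$ and $|P_{i+1}|\leq C|P_i|^{1/L_\theta}$. As $v_i\leq-\log|P_i|$, the claim follows.

\emph{Second kind: $i$ is not of the first kind, but $[\gamma_i,\pi_i]$ comes within $\delta$ of a marked point $\theta$.} Then $\gamma_i\in(\theta,\theta+\delta]$, so there are at most two such $i$ for each $\theta$. Here $v_{i+1}\geq v_i-C$. For $\ell_{\theta,+}\geq1$ this is Lemma \ref{lem:end}. For $\ell_{\theta,+}<1$ it holds because $\D f$ is comparable to a decreasing function and $P_i$ lies at the right end of $T_i$.

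\emph{Third kind: all other indices.} Since $P_i$ lies at the right end of $T_i$, the difference $v_i-v_{i+1}$ is at most the positive variation of $\log\D f$ on $T_i$. No point lies in more than two of the $T_i$. By (P1), the sum of these positive variations is therefore at most
$$
C+2\sum_{\theta\in M}\bigl[(\ell_{\theta,+}-1)_+A_{\theta,+}(\delta)+(1-\ell_{\theta,-})_+A_{\theta,-}(\delta)\bigr].
$$
The bracket is at most $[(\ell_{\theta,+}-1)_++(1/\ell_{\theta,-}-1)_+]B(\delta)\leq(L_\theta-1)B(\delta)$. Moreover $\sum_\theta(L_\theta-1)\leq\Lambda-1$.

Composing the inequalities for $i=0,\dots,k-1$ gives $v_k\geq\Lambda^{-3}v_0-2(\Lambda-1)B(\delta)-C$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:A}
Let $f$ be of power type. Suppose that its exponents are all $\geq1$, or all $\leq1$, or that $\Lambda(f)\leq5/4$.

\noindent Then $f$ cannot have both a forward and a backward wandering interval.
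\end{thm}
\begin{proof}
Suppose that it has both. Enlarging $M$, we may assume that $M$ contains a wandering point of each kind.

\emph{Case 1: $\Lambda(f)\leq5/4$.} Then $2\Lambda^3(\Lambda-1)\leq125/128$. Let $\theta\in M$ be non-neutral. If $\theta+\rho$ is forward wandering, apply Lemma \ref{lem:pinch} to $f$ and $\theta+\rho$. Otherwise $\theta$ is backward wandering, and we apply it to $f^{-1}$ and $\theta$. Using \eqref{eq:A} and taking the maximum over $\theta$, we get $B(\delta)\leq\frac{125}{128}B(\delta)+C$ for arbitrarily small $\delta$. This is impossible, since $B(\delta)\to\infty$.

\emph{Case 2: all exponents are $\geq1$.} The remaining case reduces to this one on passing to $f^{-1}$.

Let $S_k=\bigcup_{i=0}^k(\Pi-i\rho)$, and call the components of $S^1\setminus S_k$ the \emph{gaps of level $k$}. Their endpoints are backward wandering. We consider only levels so high that all gaps are short.

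Let $J$ be a gap of level $k$, and let $j\geq1$ be least such that $J-j\rho$ meets $\Pi$. Since $S_{k+1}=(S_k-\rho)\cup\Pi$, the arc $J-i\rho$ is a gap of level $k+i$ for $0\leq i<j$. The arc $J-j\rho$ is cut by a point of $\Pi$ into two gaps $J',J''$ of level $k+j$.

Any two gaps are nested or disjoint. The gaps $J-i\rho$, $0\leq i<j$, are distinct and have equal length, so they are disjoint. Hence their closures have total $\nu$-measure at most $2\nu(S^1)$, and at most $2\#M$ of the closures meet $M$. Lemma \ref{lem:cross} now gives a constant $c\in(0,1)$, independent of $J$, such that
\begin{equation}\label{eq:split}
\chi(J-i\rho)\geq c\,\chi(J)\quad(0\leq i<j),\qquad\chi(J')\chi(J'')\geq c\,\chi(J).
\end{equation}
We use the second inequality in two ways. Since $\chi<1$, \emph{both} of $J',J''$ have $\chi\geq c\,\chi(J)$. Also, \emph{one} of them has $\chi\geq\sqrt{c\,\chi(J)}\geq\min\{c,\chi(J)\}$. By always choosing the latter, we find $c_1>0$ and gaps $J$ of arbitrarily high level $k$ with $\chi(J)\geq c_1$.

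Fix a forward wandering point $\gamma$ with $\gamma+i\rho\notin M$ for all $i\geq0$. Given such a gap $J$, let $m\geq0$ be least such that $y=\gamma+m\rho$ lies in $J$. For $0\leq i\leq m$, let $J_i$ be the gap of level $k+i$ containing $y-i\rho$; it exists by induction, because $y-i\rho\notin\Pi$. For $i\geq1$, either $J_i=J_{i-1}-\rho$, or $J_i$ is one of the two pieces into which a point of $\Pi$ cuts $J_{i-1}-\rho$.

There are at most $2\#\Pi$ cuts. Indeed, suppose that the same $\pi\in\Pi$ cuts at times $i_1<i_2$, both times on the same side of $y-i\rho$. Then $x_1=\pi+i_1\rho$ and $x_2=\pi+i_2\rho$ lie in $J$, with $x_2$ between $x_1$ and $y$. Hence the point
$$
y-(x_2-x_1)=\gamma+(m-i_2+i_1)\rho
$$
also lies between $x_1$ and $y$. This contradicts the choice of $m$.

By \eqref{eq:split}, it follows that $\chi(J_m)\geq c^{2\#\Pi+1}c_1$. On the other hand, $J_m=(a,b)$ contains $\gamma$, so $\chi(J_m)\leq|I_a|/|I_\gamma|$. As $k\to\infty$ we have $a\to\gamma$ with $a\neq\gamma$, and hence $|I_a|\to0$. This is a contradiction.
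\end{proof}

\begin{rem}
Recursive cross-ratio inequalities between preimages of a plateau appear in the work of Graczyk \emph{et al} \cite{GJSTV} on continuous maps. What allows jumps above is that, in forward time, a jump between $I_a$ and $I_b$ can increase $\chi$ only by a bounded factor.
\end{rem}

The next result shows that (P2) cannot be omitted. Like Hall \cite{Hall} and Palmisano \cite{Palmisano}, we approximate by maps with rational rotation number. Their critical points are flat, whereas ours has finite order. By contrast, asymmetric unimodal maps have no wandering intervals \cite{OS}.

\begin{prop}\label{prop:example}
Let $\ell>1$, and let $F$ be a concave increasing homeomorphism of $[0,1]$. Suppose that $F$ is smooth with positive derivative on $[0,1)$, and that $F(1-y)=1-cy^\ell$ for small $y$. Extend it by $F(x+1)=F(x)+1$, and let $f_t$ be the circle homeomorphism with lift $F_t=F+t$.

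Then for some $t$, the map $f_t$ has irrational rotation number and an open wandering interval that misses the orbit of $0$.
\end{prop}
\begin{proof}
Call $t$ \emph{good} for $W=[w,w']$ if $0$ is periodic for $f_t$, with rotation number $u/q$ in lowest terms, its orbit misses $W$, and $F_t^q(w)-u>w'$. We claim that in this case $t+\epsilon$ is good for $W$, with a larger rotation number, for some arbitrarily small $\epsilon>0$.

Goodness passes to subintervals, and is unchanged when $W$ is replaced by an iterate. Replacing $W$ by a small neighbourhood of an iterate, we may therefore assume that $W\subset(z,0)$, where $z$ is the point preceding $0$ in the lifted orbit of $0$.

Put $G_\epsilon=F_{t+\epsilon}^q-u$. On $[z,0]$ the map $G_0$ is concave, fixes the endpoints, and has zero derivative at $0$. So all of $(z,0)$ is attracted to $0$, and $G_\epsilon\geq\mathrm{id}+\epsilon$ on $\R$ for $\epsilon\geq0$. Uniformly in small $y,\epsilon\geq0$,
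\begin{equation}\label{eq:local}
G_\epsilon(0)\asymp\epsilon,\qquad G_\epsilon(0)-G_\epsilon(-y)\asymp y^\ell .
\end{equation}
In the coordinate $\log y$, the derivative of $G_0$ at $-y$ tends to $\ell$ as $y\to0$. Hence
\begin{equation}\label{eq:ratio}
G_0^i(x)/G_0^i(x')\to\infty\quad\text{as }i\to\infty,\qquad\text{for }z<x<x'<0 .
\end{equation}

Choose $z<x_1<x_2<w$ with $G_0(x_1)>w'$. For large $m$ and $j=1,2$, define $\epsilon_j$ by $G_{\epsilon_j}^m(x_j)=0$. Then $0<\epsilon_2<\epsilon_1$, and $\epsilon_1\to0$ as $m\to\infty$. Put $y_i=-G^i_{\epsilon_j}(x_j)$, and fix a large $i_0$. By \eqref{eq:local}, $y_{m-1}^\ell\asymp\epsilon_j$. So $y_{m-1}\geq\epsilon_j$, and then $y_{i+1}\asymp y_i^\ell$ for $i_0\leq i\leq m-2$. Consequently, for large $m$,
$$
\log\epsilon_j=\ell^{m-i_0}\bigl(\log|G_0^{i_0}(x_j)|+O(1)\bigr),
$$
where the $O(1)$ does not depend on $i_0$. By \eqref{eq:ratio}, it follows that $\epsilon_1/\epsilon_2\to\infty$ as $m\to\infty$.

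Choose integers $u'$ and $q'\geq1$ with $u'q-uq'=1$. For $k\geq1$, the increasing function $\epsilon\mapsto F_{t+\epsilon}^{q'}(G_\epsilon^k(0))-u'$ has a unique zero $\tau_k>0$, and $\tau_k\downarrow0$. Since $F$ is Lipschitz, $G_\epsilon^2(0)\leq C\epsilon\leq G_{C\epsilon}(0)$, and so $\tau_k\leq C\tau_{k+1}$. Thus, for large $m$, some $\epsilon=\tau_k$ lies in $[\epsilon_2,\epsilon_1]$.

For this $\epsilon$, the point $0$ is periodic with rotation number $(u'+ku)/(q'+kq)$. So $G_\epsilon$ moves each point of the lifted orbit to the next one. The orbit contains $x=G_\epsilon^{-m}(0)\in[x_1,x_2]$, and $W\subset(x,G_\epsilon(x))$. Hence the orbit misses $W$.

Now iterate the triple $x<w<G_\epsilon(x)$ under $F_{t+\epsilon}$. By concavity, the ratio of the left interval to the right one never decreases. After $iq$ steps, where $i<m$, this ratio is at least $G_\epsilon^i(x_2)/G_\epsilon^i(w)-1$. By \eqref{eq:ratio}, we can make it as large as we like by fixing $i$ large and then taking $m$ large. So after a full period, $w$ has moved as close as we like to $G_\epsilon(x)\geq G_0(x_1)>w'$. This proves the claim.

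The parameter $0$ is good for some interval $W\subset(0,1)$. The claim gives an increasing sequence of good parameters $t_n\to t$. Since the rotation number is continuous, we can make the rotation numbers converge so fast that their limit is irrational. In the limit, the orbit of $0$ misses the interior of $W$. The semiconjugacy to the rotation maps this orbit to a dense set, so it collapses $W$ to a point.
\end{proof}

\section{Phase portraits with dissipative saddles}\label{sec:flows}

Let $X\in\mathfrak X^r(\T)$, $r\geq1$, have finitely many singularities and a non-trivially recurrent point $p$. Our theorems are unaffected by reversing time, so we assume that $p\in\omega(p)$. Then $Q=\omega(p)$.

A \emph{cell} is a maximal connected open set of points outside $Q$ that all have the same $\alpha$-limit set and the same $\omega$-limit set. As in \cite{ABZ,L08}, a cell is \emph{grey} if both limit sets equal $Q$, \emph{forward black} if only the $\omega$-limit set does, and \emph{backward black} if only the $\alpha$-limit set does. The black cells are \emph{contra-directed} if both types occur.

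There is a smooth loop $\Sigma$ through $p$ transverse to $X$. The usual construction \cite[Chapter 4]{PdM} places it arbitrarily near the union of a short transversal at $p$ and an arc of the orbit of $p$. If the singularities in $Q$ are hyperbolic, then they and the saddle connections in $Q$ form a compact set that misses this orbit. In that case \emph{we choose $\Sigma$ disjoint from all saddle connections in $Q$}.

Identify $\Sigma$ with $S^1$, and let $f:D\to\Sigma$ be the first return map, where $D\subset\Sigma$ is open. Cutting $\T$ along $\Sigma$ gives an annulus. We call the orbit arc from $x\in D$ to $f(x)$ a \emph{crossing arc}.

\begin{lem}\label{lem:return}
The map $f$ is semiconjugate on $D$ to an irrational rotation by a continuous non-decreasing map $h$ of degree one. The set $M=h(\Sigma\setminus D)$ has at most as many points as $X$ has singularities of index $\leq0$, and $f$ restricts to an order-preserving map over $(h,\rho,M)$. The set $Q\cap\Sigma$ is the complement of the interiors of the fibres.
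\end{lem}
\begin{proof}
Crossing arcs are disjoint, so a lift $F$ of $f$ is strictly increasing. It extends to a non-decreasing map of degree one, which has a rotation number $\rho$. If $\rho=u/q$, then $F^{qn}(p)-un$ is monotone and bounded. The orbit of $p$ then has finitely many accumulation points, and being recurrent it is periodic. So $\rho$ is irrational, and Poincar\'e's formula
$$
H(x)=\sup\{n\rho+j:n\geq0,\ j\in\Z,\ F^n(p)+j\leq x\}
$$
defines a lift of the semiconjugacy. The points $h(f^n(p))$ are distinct and dense, which gives the description of $Q\cap\Sigma$.

Given $N$ points of $M$, separate their fibres by crossing arcs of the orbit of $p$. This cuts the annulus into $N$ rectangles, each containing a whole forward orbit. By the Poincar\'e--Bendixson theorem, each rectangle contains a singularity. The indices in each rectangle sum to zero, so one of them is $\leq0$. This bounds $\#M$. Finally, over each component of $S^1\setminus M$ the map $f$ is continuous and covers the rotation, so it is onto the preimage of the rotated component.
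\end{proof}

The next lemma needs no linearising coordinates, which is why $C^2$ smoothness is enough.

\begin{lem}\label{lem:saddle}
Let $s$ be a hyperbolic saddle of a $C^2$ vector field $X$, and put $\ell=\ell(s)$. Let $P$ be the transition map through a sector of $s$, between smooth transversals parametrised by distance from the separatrices. Then
$$
\log\D P(x)-(\ell-1)\log x\qquad\text{and}\qquad\log P(x)-\ell\log x
$$
have bounded variation near $0$. This property is preserved under composition, with the exponents multiplying.
\end{lem}
\begin{proof}
If $\D P(x)=x^{\ell-1}e^{b(x)}$ with $b$ of bounded variation, then $P(x)/x^\ell=\int_0^1\tau^{\ell-1}e^{b(\tau x)}d\tau$. This has bounded variation and is bounded away from zero. So the first assertion implies the second, and the statement about compositions follows from the chain rule. Holonomy along a regular arc is a $C^2$ diffeomorphism and has exponent $1$. We may therefore take the transversals close to $s$.

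Use linear coordinates $z=(z_1,z_2)$ at $s$ in which $\D X(0)=\operatorname{diag}(\lambda,-\mu)$. The local stable manifold is a $C^2$ graph $z_1=g(z_2)$. Put $\xi=z_1-g(z_2)$. The derivative $X\xi=X_1-g'(z_2)X_2$ vanishes where $\xi=0$. Hence $X\xi=a\xi$, where
$$
a(z)=\int_0^1\bigl(\partial_1X_1-g'(z_2)\,\partial_1X_2\bigr)\bigl(g(z_2)+\tau\xi,z_2\bigr)\,d\tau .
$$
The function $a$ is $C^1$, and $a(0)=\lambda$. So $v=\operatorname{div}X-(1-\ell)a$ is $C^1$ and vanishes at $0$.

Let $\gamma_x$ be the orbit arc from $x$ to $P(x)$. By Liouville's formula, up to a function of $x$ of bounded variation, $\log\D P(x)$ equals
$$
\int_{\gamma_x}\operatorname{div}X\,dt=(1-\ell)\int_{\gamma_x}d\log|\xi|+\int_{\gamma_x}v\,dt .
$$
On the entry transversal, $|\xi|/x$ is a positive $C^1$ function, and on the exit transversal so is $|\xi|$. Thus the first term on the right is $(\ell-1)\log x$ plus a function of bounded variation.

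The second term is $\int_{\gamma_x}\beta$, where $\beta=v\langle X,\cdot\rangle/|X|^2$. This form is bounded, and is $C^1$ away from $0$. Its differential is $O(1/|z|)$, which is integrable in the plane. By Stokes' theorem, $|\int_{\gamma_x}\beta-\int_{\gamma_{x'}}\beta|$ is at most $C|x-x'|+C|P(x)-P(x')|$ plus the integral of $|d\beta|$ over the region between the two arcs. Summing over a partition shows that the second term has bounded variation.
\end{proof}

\begin{lem}\label{lem:power}
Suppose that $r\geq2$ and that \textup{(H)} holds.
\begin{itemize}
\item[(i)] If $I_\theta$ is thick and $I_{\theta+\rho}$ is a point, then $\theta$ is backward wandering, and the endpoints of $I_{\theta-i\rho}$ lie in $D$ for all $i\geq1$. The corresponding statement holds for $f^{-1}$.
\item[(ii)] The map $f$ is of power type, each exponent is a product of numbers $\ell(s)$ with $s\in Q$, and $\Lambda(f)\leq\Lambda(X)$.
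\end{itemize}
\end{lem}
\begin{proof}
Consider an end $(\theta,\pm)$, and let $c$ be the corresponding endpoint of $I_\theta$. If $c\in D$, the exponent is $1$. Otherwise the forward orbit of $c$ stays in a rectangle between two crossing arcs, and is a limit of crossing arcs of the orbit of $p$.

By the Jordan curve theorem, no crossing arc meets a transversal inside the rectangle twice. So the orbit of $c$ does not either. Hence $\omega(c)$ has no regular point, and is a saddle in $Q$. Nearby crossing arcs on the given side leave this saddle along an unstable separatrix. That separatrix either reaches $\Sigma$ or, by the same argument, ends at a saddle. No separatrix is repeated, so we obtain a finite \emph{chain} of separatrices in $Q$ that crosses the annulus. By Lemma \ref{lem:saddle}, the end has exponent $\prod\ell(s)$, where the product is over the passages of the chain through saddles. This proves (P1).

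(i) We have seen that each point of $(Q\cap\Sigma)\setminus D$ lies on a stable separatrix. Likewise, each point of $(Q\cap\Sigma)\setminus f(D)$ lies on an unstable separatrix. Since $\Sigma$ meets no saddle connection in $Q$, every point of $(Q\cap\Sigma)\setminus D$ has an infinite backward $f$-orbit.

Let $I_\theta$ be thick and $I_{\theta+\rho}$ a point. The endpoints of $I_\theta$ are not in $D$, because $f$ is injective and $D$ is open. Their $i$th preimages are two distinct points of $Q\cap I_{\theta-i\rho}$, and so are the endpoints of that fibre. The argument for $f^{-1}$ is symmetric.

(ii) By (i), every thick fibre is forward or backward wandering, and (P2) holds at $\theta$ if $I_\theta$ or $I_{\theta+\rho}$ is thick. Suppose that $\theta\in M$ and that both are points. Then the two chains at $\theta$ begin with the same separatrix and finish with the same separatrix. We show that every saddle on them lies on a cycle, so that $\theta$ is neutral by (H).

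Suppose that $s$ lies on one of the chains and on no cycle. Then neither chain visits $s$ twice, and every connection at $s$ is a bridge of the graph of saddle connections in $Q$. A bridge used by one chain separates its first saddle from its last, so the other chain uses it too. Thus both chains enter $s$ along the same separatrix and leave along the same separatrix. This is impossible, since orbits on opposite sides of a stable separatrix leave along different unstable separatrices.

Finally, chains at different marked points are separated by crossing arcs, so they share no saddle. By (H), a saddle with $\ell(s)\neq1$ occurs at most once in each chain. Hence $L_\theta$ is at most the product of $\max\{\ell(s),1/\ell(s)\}$ over the set of saddles on the two chains at $\theta$. It follows that $\Lambda(f)\leq\Lambda(X)$.
\end{proof}

\begin{thm}\label{thm:B}
Let $X\in\mathfrak X^r(\T)$, $r\geq2$, have finitely many singularities and a non-trivially recurrent point, and satisfy \textup{(H)}. Suppose that $\operatorname{div}X\leq0$ at all saddles in $Q$, or that $\operatorname{div}X\geq0$ at all of them, or that $\Lambda(X)\leq5/4$.

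\noindent Then there is no grey cell, and forward and backward black cells do not coexist.
\end{thm}
\begin{proof}
By Lemma \ref{lem:power}, Theorem \ref{thm:A} applies to $f$. If $x\notin Q$ and $\omega(x)=Q$, then the forward orbit of $x$ crosses $\Sigma$ infinitely often, always in the interior of a fibre. So $f$ has a forward wandering interval. In the same way, a point $x\notin Q$ with $\alpha(x)=Q$ gives a backward wandering interval. These cannot both occur.
\end{proof}

\begin{thm}\label{thm:E}
For each $\ell>1$ there is a $C^\infty$ vector field $X$ on $\T$, with only hyperbolic singularities and with $\Lambda(X)\leq\ell$, that has a forward black cell, a backward black cell and a grey cell.
\end{thm}
\begin{proof}
Start with a parallel flow across an annulus. In a flow box, insert a linear saddle with eigenvalue ratio $a=\ell^{2/3}$, having a homoclinic loop around a hyperbolic focus. Every entering orbit still crosses the box, except one stable separatrix. Nearby orbits on its left go round the loop and pass the saddle twice, while those on its right pass it once. On the outgoing separatrix, insert a mirror image of this configuration with ratio $b=a^{-1/2}$.

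By changing the field in flow boxes along the separatrices, we make the regular holonomy maps linear near the separatrices. Since $a^2b=\ell$ and $ab^2=1$, the transit map of the annulus extends to a homeomorphism $T$ with
$$
T(-y)=-c_1y^\ell,\qquad T(y)=c_2y\qquad\text{for small }y\geq0 .
$$
Away from $0$, it is a smooth diffeomorphism. Choose $\lambda>1/c_2$, and choose $F$ as in Proposition \ref{prop:example} with $F=\lambda T$ near $0$. Then $f_t\circ T^{-1}$ is a smooth diffeomorphism of the circle. Use it to glue the two boundary circles, with $t$ as in that proposition.

The resulting vector field on $\T$ has return map $f_t$. Any point of the minimal set of $f_t$ outside the orbit of $0$ is non-trivially recurrent, and $\Lambda(X)\leq a/b=\ell$. The orbits through the wandering interval form an open strip outside $Q$, and they have both limit sets equal to $Q$.

Divide this strip lengthwise into three. In a flow box of the first part, insert a hyperbolic source and saddle as in Cherry's example \cite[Chapter 4]{PdM}. In the second, insert a sink and a saddle. This does not change $Q$. The orbits that come from the source and leave its box give a forward black cell. Those that enter the other box and tend to the sink give a backward black cell. The third part lies in a grey cell.
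\end{proof}

\section{Closing by twist perturbations}\label{sec:closing}

We keep the notation of Section \ref{sec:flows}. Let $U$ be a thin collar on the incoming side of $\Sigma$. Let $Z$ be a $C^r$ vector field supported in $U$ and transverse to $X$ in the interior of $U$. For small $|t|$, the \emph{twist} $X+tZ$ has return map $\phi_t\circ f$ on $D$, where $\phi_t$ is a continuous family of circle homeomorphisms with $\phi_0=\mathrm{id}$. After replacing $Z$ by $-Z$ if necessary, $\phi_t(x)$ is strictly increasing in $t$ for every $x$. These are the only properties of the family that we use.

We say that $X$ \emph{admits closing by twists along $\Sigma$} if, for every such $Z$, there are $t_n\to0$ and $x_n\to p$ such that $x_n$ lies on a closed orbit of $X+t_nZ$. Translating the torus by $p-x_n$ then gives vector fields that converge to $X$ in the $C^r$ topology and have closed orbits through $p$. This last step is a standard observation of Pugh; see \cite{L08}.

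We shall find periodic orbits for a continuous replacement $g$ of $f$, and then select one that avoids the places where $g$ and $f$ differ. Write $g_t=\phi_t\circ g$, and denote lifts by the corresponding capital letters.

\begin{lem}\label{lem:periodic}
Let $n$ be large, and let $g$ be a continuous non-decreasing circle map of degree one with $|H\circ G-H-\rho|\leq\eta_n/(2q_n)$. Then for each $x\in\R$ there is a unique $t(x)$ with
$$
G_{t(x)}^{q_n}(x)=x+p_n .
$$
The function $t(\cdot)$ is continuous and has the sign of $p_n-q_n\rho$. As $n\to\infty$, both $t(x)$ and the distance from $p$ to this periodic orbit tend to $0$, uniformly in $x$ and $g$.
\end{lem}
\begin{proof}
By symmetry, assume that $p_n-q_n\rho=\eta_n$. Put $\epsilon=\eta_n/(2q_n)$, $x_k=G_t^k(x)$ and $y_k=H(x_k)-k\rho$. If $t\leq0$, then $y_{k+1}\leq y_k+\epsilon$. So $y_{q_n}<y_0+\eta_n$, and hence $x_{q_n}<x+p_n$.

If $t>0$, then $y_{k+1}\geq y_k-\epsilon$. If in addition $x_{q_n}\leq x+p_n$, then $y_{q_n}\leq y_0+\eta_n$, and so
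\begin{equation}\label{eq:shadow}
|y_k-y_0|\leq2\eta_n\qquad(0\leq k\leq q_n).
\end{equation}
For large $n$, this implies that both sequences $h(x_k)$ and $h(g(x_k))$, $0\leq k<q_n$, visit any arc given in advance.

Fix $t>0$. Choose an arc $J$, around a point whose fibre is not thick, so small that $\phi_t$ moves $h^{-1}(J)$ entirely to its right. When $h(g(x_k))$ lies in the left half of $J$, we have $y_{k+1}-y_k\geq|J|/2-\epsilon$. For large $n$ this contradicts \eqref{eq:shadow}. Hence $G_t^{q_n}(x)>x+p_n$ for all large $n$.

Since $G_t^{q_n}(x)$ is continuous in $(t,x)$ and strictly increasing in $t$, the assertions about $t(x)$ follow. By Lemma \ref{lem:return}, every neighbourhood of $p$ contains the $h$-preimage of an arc. So \eqref{eq:shadow} also gives the assertion about the distance to $p$.
\end{proof}

The following is a version of Lloyd's closing criterion \cite[Proposition 1]{L08}. We include a proof adapted to our hypotheses.

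\begin{prop}\label{prop:codirected}
Suppose that $r\geq2$, that \textup{(H)} holds, and that $f$ does not have both a forward and a backward wandering interval. Then $X$ admits closing by twists along $\Sigma$.
\end{prop}
\begin{proof}
We assume that there is no forward wandering interval. In the other case, apply the same argument to $\phi_t^{-1}\circ f^{-1}$, which is conjugate by $\phi_t$ to the inverse of the return map.

Let $g=f$ outside the marked fibres. If $\theta\in M$ and $I_{\theta+\rho}$ is a point, let $g$ map $I_\theta$ to that point, and call $I_\theta$ \emph{collapsed}. For any other $\theta\in M$, there is a least $j\geq1$ such that $I_{\theta+j\rho}$ is thick and collapsed. By Lemma \ref{lem:power}(i), $I_\theta$ is thick and its endpoints lie in $D$. Let $g:I_\theta\to I_{\theta+\rho}$ be a homeomorphism that agrees with $f$ outside a compact set $K_\theta\subset\operatorname{int}I_\theta$.

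The map $g$ is continuous, and $h\circ g=h+\rho$. For small $|t|$, we have $g_t^j(K_\theta)\subset I_{\theta+j\rho}$. So a periodic orbit of $g_t$ that avoids the collapsed fibres gives a closed orbit of $X+tZ$.

Apply Lemma \ref{lem:periodic} with $n$ large. If $t(\cdot)$ is constant, then $g_t^{q_n}=\mathrm{id}$ for that value of $t$. The collapsed fibres are then points, and all but finitely many orbits avoid them.

Otherwise, choose $t$ strictly between the extreme values of $t(\cdot)$, and different from its values at the endpoints of collapsed fibres. The periodic function $\Psi(x)=G_t^{q_n}(x)-x-p_n$ takes both signs. So it has a zero $x$ such that $\Psi>0$ immediately to the right of $x$. By the choice of $t$, the orbit of $x$ contains no endpoint of a collapsed fibre. It contains no interior point of one either, for then $G_t^{q_n}$ would be constant near $x$, and $\Psi$ would be negative just to the right of $x$.
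\end{proof}

Our last argument uses the towers of the rotation, as do the closing results of Gutierrez \cite{G86} and Carroll \cite{Carroll}. We avoid any condition on $\rho$ by comparing the obstructions to twisting in the two directions.

\begin{prop}\label{prop:four}
If $r\geq1$ and $\#M\leq4$, then $X$ admits closing by twists along $\Sigma$.
\end{prop}
\begin{proof}
\emph{Step 1: the choice of period.} Consider the lattice $\Gamma=\{(k,j-k\rho):j,k\in\Z\}$, and call the two coordinates \emph{time} and \emph{height}. Put $e_n=(q_n,p_n-q_n\rho)$. Then $e_n,e_{n+1}$ is a basis of $\Gamma$. Let $R_n$ be the open rectangle with sides parallel to the axes and opposite corners $0$ and $e_n$.

By the best approximation property of convergents, $R_n$ contains no lattice point and projects injectively to $\R^2/\Gamma$. Moreover, the projections of $R_n$ and $R_{n+1}$ are disjoint. To see this, suppose that $e_n=(q_n,\eta_n)$, the other sign being symmetric. Then
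$$
R_n-R_{n+1}=(-q_{n+1},q_n)\times(0,\eta_n+\eta_{n+1}).
$$
Consider a lattice point $ae_n-be_{n+1}=(aq_n-bq_{n+1},a\eta_n+b\eta_{n+1})$. Its height is out of range if $a,b\geq1$ or $a,b\leq0$, and its time is out of range in the other cases.

Choose one real representative from each orbit of the rotation that meets $M$, and call the resulting set $V$. Define a graph $\mathcal G_n$ on $V$ by joining $\theta$ and $\theta'$ if $(0,\theta'-\theta)+\Gamma$ meets $R_n$. This relation is symmetric because $e_n-R_n=R_n$, and the graph has no loops. The graphs $\mathcal G_n$ and $\mathcal G_{n+1}$ have no common edge. But any two cycles in the complete graph on four vertices share an edge. Hence one of the two graphs is a forest.

Fix a large $n$ for which $\mathcal G_n$ is a forest. By symmetry, assume that $e_n=(q_n,\eta_n)$.

\emph{Step 2: visits to the marked fibres.} Let $\mathcal M=\bigcup_{\theta\in V}((0,\theta)+\Gamma)$. Distinct points of $\mathcal M$ have distinct heights. For $k\in\Z$ and a lift $\theta$ of a marked point, let $z(k,\theta)$ be the point of $\mathcal M$ with height $\theta-k\rho$. Its time differs from $k$ by at most a constant $m$, which does not depend on $n$. Since $n$ is large, we have the following.
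\begin{itemize}
\item[$(*)$] If the heights of two distinct points of $\mathcal M$ differ by less than $\eta_n$, then their times differ by more than $2m$.
\end{itemize}

Take $\epsilon>0$ small, depending on $n$. Let $g$ be a circle homeomorphism that agrees with $f$ outside the $h$-preimage of the closed $\epsilon$-neighbourhood of $M$. Then $|H\circ G-H-\rho|\leq2\epsilon$, so Lemma \ref{lem:periodic} applies. For $x\in\R$ and $k\in\Z$, put $x_k=G_{t(x)}^k(x)$, and let
$$
E(x)=\{z(k,\theta):|H(x_k)-\theta|\leq\epsilon\}.
$$
This set is invariant under translation by $e_n$. If it is empty, then $x$ lies on a closed orbit of $X+t(x)Z$, as required.

We claim that if $z,z'\in E(x)$ are distinct modulo $\Z e_n$, then $z'-z\in R_n+\Z e_n$. After translating $z'$, we may write $z=z(k,\theta)$ and $z'=z(k',\theta')$, with visits at times $k\leq k'\leq k+q_n$. As $t(x)>0$, the numbers $y_i=H(x_i)-i\rho$ satisfy
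$$
y_{i+1}\geq y_i-2\epsilon,\qquad y_{i+q_n}=y_i+\eta_n .
$$
So the height $\theta'-\theta-(k'-k)\rho$ of $z'-z$ lies within $(2q_n+2)\epsilon$ of $[0,\eta_n]$. It also belongs to a closed discrete set that does not depend on $\epsilon$ or $x$. For small $\epsilon$, it therefore lies in $[0,\eta_n]$. It is neither $0$ nor $\eta_n$, since $z'\neq z,z+e_n$. The time of $z'-z$ lies in $[-2m,q_n+2m]$. Applying $(*)$ to the pairs $z,z'$ and $z',z+e_n$ shows that it lies in $(0,q_n)$. This proves the claim.

\emph{Step 3: some orbit makes no visit.} For $z\in\mathcal M/\Z e_n$, let $U_z=\{x\in\R:z\in E(x)\}$. These sets are closed, because $t(\cdot)$ is continuous. If we represent $z$ with time in $[0,q_n)$, then on $U_z$ the function $H$ stays within a fixed distance of the height of $z$. So the sets $U_z$ are bounded and form a locally finite family.

Suppose that they cover $\R$. Form a graph whose vertices are the $z$ with $U_z\neq\emptyset$, joining $z$ and $z'$ when $U_z$ meets $U_{z'}$. This graph is infinite, connected and locally finite, so it contains arbitrarily long simple paths.

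Send each vertex to the element of $V$ that labels its coset. By Step 2, edges go to edges of $\mathcal G_n$. Distinct neighbours of a vertex have distinct images, because $R_n$ projects injectively to $\R^2/\Gamma$. Thus $\mathcal G_n$ contains arbitrarily long walks without backtracking, which is impossible in a finite forest. Hence $E(x)=\emptyset$ for some $x$. Letting $n\to\infty$ and using Lemma \ref{lem:periodic} completes the proof.
\end{proof}

\begin{thm}\label{thm:C}
Let $X\in\mathfrak X^r(\T)$, $1\leq r\leq\infty$, have finitely many singularities and a non-trivially recurrent point $p$. Suppose that either
\begin{itemize}
\item[(a)] the hypotheses of Theorem \ref{thm:B} hold, or
\item[(b)] at most four singularities of $X$ have index $\leq0$.
\end{itemize}
Then $X$ admits closing by twists along a transverse loop through $p$. In particular, every $C^r$ neighbourhood of $X$ contains a vector field with a closed orbit through $p$.
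\end{thm}
\begin{proof}
In case (a), combine Lemma \ref{lem:power}, Theorem \ref{thm:A} and Proposition \ref{prop:codirected}. In case (b), Lemma \ref{lem:return} gives $\#M\leq4$, so Proposition \ref{prop:four} applies.
\end{proof}

\begin{rem}
In case (a), every large $n$ can be used, so there are closing twists of both signs. In case (b), the proof selects the sign. The vector fields built for Theorem \ref{thm:E} have four saddles. So they fall under case (b), even though their black cells are contra-directed.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AZ} D. V. Anosov and E. V. Zhuzhoma, \emph{Closing lemmas}, Differential Equations \textbf{48} (2012), 1653--1699.
\bibitem{ABZ} S. Aranson, G. Belitsky and E. Zhuzhoma, \emph{Introduction to the qualitative theory of dynamical systems on surfaces}, Amer. Math. Soc., 1996.
\bibitem{Carroll} C. R. Carroll, \emph{Rokhlin towers and $C^r$ closing for flows on $T^2$}, Ergodic Theory Dynam. Systems \textbf{12} (1992), 683--706.
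\bibitem{GJSTV} J. Graczyk, L. B. Jonker, G. \'Swi\c{a}tek, F. M. Tangerman and J. J. P. Veerman, \emph{Differentiable circle maps with a flat interval}, Comm. Math. Phys. \textbf{173} (1995), 599--622.
\bibitem{G86} C. Gutierrez, \emph{On the $C^r$-closing lemma for flows on the torus $T^2$}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 45--56.
\bibitem{G87} C. Gutierrez, \emph{A counter-example to a $C^2$ closing lemma}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 509--530.
\bibitem{G00} C. Gutierrez, \emph{On $C^r$-closing for flows on 2-manifolds}, arXiv:math/9911188.
\bibitem{GP} C. Gutierrez and B. Pires, \emph{On $C^r$-closing for flows on orientable and non-orientable 2-manifolds}, arXiv:math/0612335.
\bibitem{Hall} G. R. Hall, \emph{A $C^\infty$ Denjoy counterexample}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 261--272.
\bibitem{L08} S. Lloyd, \emph{On the Closing Lemma problem for vector fields of bounded type on the torus}, arXiv:0811.1089.
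\bibitem{L09} S. Lloyd, \emph{On the Closing Lemma problem for the torus}, Discrete Contin. Dyn. Syst. \textbf{25} (2009), 951--962.
\bibitem{MvSdMM} M. Martens, S. van Strien, W. de Melo and P. Mendes, \emph{On Cherry flows}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 531--554.
\bibitem{MS} W. de Melo and S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.
\bibitem{OS} J. Olivares-Vinales and W. Shen, \emph{Non-existence of wandering intervals for asymmetric unimodal maps}, arXiv:2502.03666.
\bibitem{PdM} J. Palis and W. de Melo, \emph{Geometric theory of dynamical systems}, Springer, 1982.
\bibitem{Palmisano} L. Palmisano, \emph{A Denjoy counterexample for circle maps with an half-critical point}, arXiv:1401.7863.
\bibitem{Pugh} C. C. Pugh, \emph{The closing lemma}, Amer. J. Math. \textbf{89} (1967), 956--1009.
\bibitem{Smale} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), no.~2, 7--15.
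\bibitem{Yoccoz} J.-C. Yoccoz, \emph{Il n'y a pas de contre-exemple de Denjoy analytique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 141--144.
\end{thebibliography}

\end{document}
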